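\documentclass[aps,prl,10pt,amsmath,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\avg}[1]{\langle#1\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Evading quantum mechanics at logarithmic energy cost}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum-mechanics-free subsystem (QMFS) follows a chosen classical dynamics and can be measured at any times without back action, but its Hamiltonian is unbounded below. The finite-energy approximation based on the quasi-ideal clock needs an energy of order $\sqrt n$ to withstand $n$ measurements, and it has been suggested that a power law is unavoidable. We prove that the cost in mean energy is logarithmic. Oscillators of positive mass, read at $n$ arbitrary times, reproduce the whole record of any finite Markov jump process to within a statistical distance $\eps$, with mean energy $(\hbar\Gamma/\pi)\ln(n/\eps)$ to leading order, where $\Gamma$ is the largest jump rate. This energy is optimal, constant included. Any deterministic dynamics can be realized with timing error $\delta$ at an energy that grows as $(\hbar/\delta)\ln n$, and this order is optimal too. The latter converse follows from a sharp speed limit for all systems that evade back action, however noisy their readout.
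\end{abstract}

\maketitle

The theory of quantum-nondemolition (QND) measurement~\cite{caves,bvt} rests on the fact that Heisenberg-picture observables satisfying
\begin{align}
[O_j(t),O_k(t')]=0
\label{qnd}
\end{align}
can be measured repeatedly without disturbing one another. Tsang and Caves~\cite{tc} called such a set a \emph{quantum-mechanics-free subsystem} (QMFS). Using Koopman's Hamiltonian~\cite{koopman}, they showed that a QMFS can obey any classical equations of motion. Oscillator versions have been built with spins and mechanical resonators~\cite{moller,mercier}. Their continuous-time construction has two restrictions. It needs continuous variables, by a theorem of Peres~\cite{peres}, and its Hamiltonian has no lower bound, as the negative-mass oscillator illustrates.

A physical system can only approximate such a Hamiltonian. Boulebnane, Woods, and Renes~\cite{bwr} asked whether the approximation can converge exponentially in the energy or dimension invested. They analyzed the quasi-ideal clock~\cite{wso} under Gaussian measurements and found a power law. The measurements drive a random walk in energy, and back action appears when the walk reaches the edge of the spectrum. Written in terms of the mean energy $E$, their condition for making $n$ measurements with timing error $\delta$ is
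\begin{align}
E\,\delta\gg\hbar\sqrt n\;.
\label{bwr}
\end{align}
They argued that truncated oscillators and spins should also obey power laws, and they suggested that their scaling may be optimal.

Our main result is that, when general readouts are allowed, the mean energy needed grows only as $\ln n$. To state it, we judge an approximate QMFS by its measurement record. If an exact QMFS is read with independent meters, the spectral theorem gives the outcomes at times $t_1,\dots,t_k$ the distribution
\begin{align}
\int\mu(d\lambda)\prod_{j=1}^k p(dy_j|\lambda,t_j)\;.
\label{classical}
\end{align}
Here $\lambda$ labels a classical history and $p$ describes the readout, which may be noisy. We call a pair $(\mu,p)$ a \emph{classical model}. In such a model, omitting a reading has the same effect as ignoring its outcome. This is the noninvasiveness of Leggett and Garg~\cite{lg,kb}.

A \emph{device} consists of a quantum system with a time-independent Hamiltonian $H\ge0$, an initial state, and a readout. A reading is an instantaneous quantum operation with a classical outcome. The operation may depend on the number of earlier readings and on their outcomes, but not on the time; any clock that the device uses must be included in $H$. A \emph{schedule} is a list of times $0\le t_1\le\dots\le t_k\le T$ with $k\le n$. The device is an \emph{$(n,\eps)$-QMFS} for a classical model if, for every schedule, its record is within total-variation distance $\eps$ of Eq.~(\ref{classical}). Its \emph{energy} $E$ is the supremum of $\avg H$, averaged over outcomes, over all schedules and all times in $[0,T]$.

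We prove three statements. The first concerns a Markov jump process on a finite set, read without noise, whose largest exit rate is $\Gamma>0$. Let $E_{\min}$ be the infimum of the energies that suffice for an $(n,\eps)$-QMFS from every starting point. For fixed $\Gamma$ and $T$,
\begin{align}
E_{\min}=[1+o(1)]\,\frac{\hbar\Gamma}{\pi}\ln\frac n\eps
\label{markov}
\end{align}
as $\eps\to0$, uniformly in $n\ge1$. The optimal error thus falls exponentially with the energy.

The second concerns deterministic motion $x(t)=\phi_t(x_0)$, which may be nonlinear, dissipative, or chaotic. A classical model has \emph{timing error} $\delta$ if it displays a time $Y(t)$ and the point $\phi_{Y(t)}(x_0)$, with $\Ex[(Y(t)-t)^2]\le\delta^2$ throughout $[0,T]$. For $\delta\le T$ and $\eps\le1/2$, there is an $(n,\eps)$-QMFS for such a model with
\begin{align}
\frac{E\,\delta}{\hbar}=O\biggl(\ln\frac{nT}{\delta\eps}+\sqrt{\frac T\delta\ln\frac{T}{\delta\eps}}\,\biggr)\;.
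\label{flow}
\end{align}
Up to logarithmic factors, this improves on Eq.~(\ref{bwr}) as soon as $n$ exceeds the number $T/\delta$ of resolvable instants. At fixed $T$, $\delta$, and $\eps$, the improvement is exponential.

The third statement holds for every $(n,\eps)$-QMFS. Choose any set $A$ of outcomes, and define
\begin{align}
\Delta=\int\mu(d\lambda)\,\bigl|p(A|\lambda,T)-p(A|\lambda,0)\bigr|\;.
\label{Delta}
\end{align}
Then
\begin{align}
E\,T\ge\frac{\hbar}{\pi}\,(\Delta-\eps-r_n)\ln n\;,
\label{speed}
\end{align}
where $r_n\to0$ is a universal sequence. Compared with the Margolus-Levitin limit~\cite{ml}, freedom from back action costs a factor of order $\ln n$.

The obstacle behind Eq.~(\ref{speed}) is the quantum Zeno effect~\cite{misra}. It is known that repeated projection onto a state of finite mean energy freezes that state~\cite{luo,aeg}, that the decay rate under measurement is set by the reservoir spectrum~\cite{kk}, and that a positive Hamiltonian can produce exactly exponential dephasing~\cite{bf}. Our construction draws on the last two ideas. The lower bounds apply to arbitrary readouts, including those with quantum memory. From here on we set $\hbar=1$.

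The basic component is a stopwatch whose reading has a Poisson distribution. Take $K$ ordinary oscillators, with $H=\sum_{k=1}^K\omega_ka_k^\dagger a_k$, and prepare them in coherent states of real amplitudes $\alpha_k$, where
\begin{align}
\omega_k=\frac{(2k-1)\pi}{T}\;,\qquad
\alpha_k^2=\frac{2\Gamma T}{\pi^2(2k-1)^2}\;.
\end{align}
To read the stopwatch, displace each mode by $-\alpha_k$, count the total number $N$ of quanta, and prepare the coherent states again. If a time $\tau$ has passed since the last preparation, the displaced amplitudes are $\alpha_k(e^{-i\omega_k\tau}-1)$. The count is therefore independent of earlier counts and Poisson distributed, with mean
\begin{align}
\bar N(\tau)=\frac{4\Gamma T}{\pi^2}\sum_{k=1}^K\frac{1-\cos\omega_k\tau}{(2k-1)^2}\;.
\end{align}
For $K=\infty$ this is the Fourier series of a triangle wave, equal to $\Gamma\tau$ on $[0,T]$. Since $\sum_{k>K}(2k-1)^{-2}\le1/(4K)$,
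\begin{align}
0\le\Gamma\tau-\bar N(\tau)\le\frac{2\Gamma T}{\pi^2K}\;.
\label{deficit}
\end{align}

Add to each count an independent Poisson variable whose mean is this deficit. The sums are exactly the increments of a Poisson process of rate $\Gamma$. With $K=\lceil2n\Gamma T/(\pi^2\eps)\rceil$, the added variables all vanish with probability at least $1-\eps$. The running total of the counts is thus an $(n,\eps)$-QMFS for the Poisson process. Its mean energy is the same before and after each reading:
\begin{align}
E=\frac{2\Gamma}{\pi}\sum_{k=1}^K\frac1{2k-1}
\le\frac\Gamma\pi\biggl[\ln\Bigl(1+\frac{n\Gamma T}{\eps}\Bigr)+2\biggr]\;.
\label{energy}
\end{align}

Now let $Q$ be the generator of a Markov jump process with largest exit rate $\Gamma$. The matrix $B=1+Q/\Gamma$ is stochastic, and Jensen's uniformization formula~\cite{jensen} reads
\begin{align}
e^{Q\tau}=\sum_{N=0}^\infty e^{-\Gamma\tau}\frac{(\Gamma\tau)^N}{N!}B^N\;.
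\label{unif}
\end{align}
Store the classical state in a register with zero Hamiltonian. At each reading, apply $B^N$ to the register and display the result. Processing the counts cannot increase the total-variation distance, so Eq.~(\ref{energy}) gives the upper bound in Eq.~(\ref{markov}). This device has a discrete readout and can be read at arbitrary times.

For deterministic motion we combine the stopwatch with conventional clocks, which are consulted only when the count is nonzero. The number of consultations is then governed by $\Gamma T$ and no longer by $n$. Choose $\Gamma$ and $\sigma>0$ such that
\begin{align}
\Gamma^{-2}+4\sigma^2=\delta^2\;.
\end{align}
In the classical model, ticks $\theta_1<\theta_2<\cdots$ form a Poisson process of rate $\Gamma$. The display is $Y=1/\Gamma$ before the first tick, and
\begin{align}
Y(t)=\theta_k+\xi_0+\xi_k+1/\Gamma\;,\qquad\theta_k\le t<\theta_{k+1}\;.
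\label{model}
\end{align}
The $\xi$'s are independent centered Gaussians, of variance $\sigma^2$ for $\xi_0$ and $3\sigma^2$ for the others. The time $a$ since the last tick, or since the start if there has been none, is an exponential variable truncated at $t$. It satisfies
\begin{align}
\Ex[(a-1/\Gamma)^2]=\Gamma^{-2}(1-2\Gamma te^{-\Gamma t})\le\Gamma^{-2}\;.
\end{align}
The timing error is therefore at most $\delta$, and clipping $Y$ to $[0,T]$ only reduces it. The point $\phi_Y(x_0)$ is computed from $Y$ and a static register holding $x_0$. It lies on the true orbit, so instability of the dynamics does not amplify the error.

To realize this model, first allow two ideal clocks, each with a canonical pair $\{X,P\}$ and Hamiltonian $P$. Each starts in a minimum-uncertainty state with $\avg X=0$, $\avg{X^2}=\sigma^2$, and $\avg P=P_0$. Each is measured by Gaussian position meters of variance $\sigma^2$. The first clock runs throughout, while the second is prepared afresh at every reading.

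If the count at time $t_j$ is zero, the display is left unchanged. If it is $N\ge1$, both clocks are measured. This gives estimates $\hat t$ of $t_j$ and $\hat\tau$ of $\tau_j=t_j-t_{j-1}$, where $t_0=0$. The device draws the minimum $U$ of $N$ independent uniform variables on $[0,1]$, and a centered Gaussian $\zeta$ of variance $2\sigma^2(1-U^2)$. It then sets
\begin{align}
Y=\hat t-U\hat\tau+\zeta+1/\Gamma\;.
\end{align}
Given the count, $t_j-U\tau_j$ is distributed as the last tick in $(t_{j-1},t_j]$. The initial position of the first clock supplies the common offset $\xi_0$. The remaining noise is fresh at each consultation, and is Gaussian with variance
\begin{align}
\sigma^2+2\sigma^2U^2+2\sigma^2(1-U^2)=3\sigma^2\;.
\end{align}
With exact Poisson counts and ideal clocks, the record is therefore exactly that of Eq.~(\ref{model}).

Three modifications make the Hamiltonian positive and the energy finite, and each costs at most $\eps/3$ in total variation. First, take the counts from the stopwatch with error $\eps/3$. Second, stop consulting the clocks after
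\begin{align}
M=\lceil2\Gamma T+\ln(3/\eps)\rceil
\end{align}
consultations. The probability of more than $M$ ticks is at most $e^{(e-1)\Gamma T-M}\le\eps/3$.

Third, replace each clock Hamiltonian by $|P|$. This step uses the random walk in energy of Ref.~\cite{bwr}. Condition on the counts. Each measurement adds to $P$ an independent Gaussian kick of variance $1/(4\sigma^2)$. Under either Hamiltonian, $P$ is thus Gaussian with mean $P_0$ and variance at most $(M+1)/(4\sigma^2)$. The two evolutions differ only where $P<0$. Each period of free evolution that ends in a measurement therefore changes the state vector, meters included, by at most
\begin{align}
2\sqrt{\Pr(P<0)}\le2e^{-\sigma^2P_0^2/(M+1)}\;.
\end{align}
There are at most $2M$ such periods, so it is enough to take $\sigma^2P_0^2=(M+1)\ln(12M/\eps)$. Each clock then has $\avg{|P|}\le3P_0/2$, and the total energy obeys
\begin{align}
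E\le{}&\frac\Gamma\pi\biggl[\ln\Bigl(1+\frac{3n\Gamma T}{\eps}\Bigr)+2\biggr]
\nonumber\\
&+\frac3\sigma\sqrt{(M+1)\ln\frac{12M}{\eps}}\;.
\label{flowenergy}
\end{align}
The choice $\sigma=\delta/4$ gives Eq.~(\ref{flow}).

The device can also respond to a signal $u(t)\ge-1$ through the coupling $[1+u(t)]H$ used in Ref.~\cite{bwr}. Everything above holds with $t$ replaced by $\int_0^t(1+u)\,dt'$, provided this integral stays below $T$. The main example of Ref.~\cite{bwr} is a $d$-level clock whose Hamiltonian gives it a mean energy of about $\pi\sqrt d$. It is read $n\propto\sqrt d$ times in unit time and is limited to $\delta\sim d^{-1/4}$. With the same mean energy and number of readings, and fixed $\eps$, Eq.~(\ref{flow}) gives $\delta=O[(\ln d/d)^{1/3}]$.

Both lower bounds come from testing a device on a random schedule. A test proceeds in rounds, each consisting of a fixed number of readings at one instant. An independent coin makes a round \emph{active} with probability $\kappa$ and \emph{idle} otherwise. An active round is preceded by a random wait, and an idle round by no wait. The law of the wait, and whether the round takes place at all, may depend on earlier coins and waits but not on outcomes. After each round, a fixed rule decides from the outcomes so far whether to raise an alarm.

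Purify the device and all its readings with ancillas of zero Hamiltonian. Given the earlier coins and waits, let $\psi_i$ be the state vector just after round $i-1$, and define
\begin{align}
w_i(s)=\|(e^{-iHs}-1)\psi_i\|^2=2\avg{1-\cos Hs}_{\psi_i}\;.
\end{align}
Let $C$ be the expected sum of $w_i(s_i)$ over the active rounds, where $s_i$ is the wait. Let $p_{\rm act}$ and $p_{\rm idle}$ be the probabilities that the first alarm occurs in an active round and in an idle round. Then
\begin{align}
\sqrt{p_{\rm act}}\le\sqrt{\frac{\kappa\,p_{\rm idle}}{1-\kappa}}+\sqrt C\;.
\label{alarm}
\end{align}
To see this, write the probability of a first alarm in round $i$ as $\|V_ie^{-iHs}\psi_i\|^2$, where $V_i$ is a contraction independent of the wait $s$. We have
\begin{align}
\|V_ie^{-iHs}\psi_i\|\le\|V_i\psi_i\|+\sqrt{w_i(s)}\;.
\end{align}
Because each coin is independent of the past, the expected sum of $\|V_i\psi_i\|^2$ over active rounds is $\kappa/(1-\kappa)$ times its expected sum over idle rounds. The latter is $p_{\rm idle}$, and Minkowski's inequality gives Eq.~(\ref{alarm}).

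We shall draw the waits from an inverse-square law, which spends equal time on every scale. Positivity of $H$ then bounds $C$ through
\begin{align}
\int_0^\infty\frac{w_i(s)}{s^2}\,ds\le\pi E\;,\qquad
\sum_{g=1}^\infty\frac{w_i(gs)}{g^2}\le\pi Es\;.
\label{moment}
\end{align}
The first inequality follows from $\int_0^\infty2(1-\cos\omega s)s^{-2}ds=\pi\omega$ for $\omega\ge0$. For the second, the periodic function $\sum_g2(1-\cos gx)/g^2$ equals $\pi x-x^2/2$ on $[0,2\pi]$, so it is at most $\pi x$ for all $x\ge0$.

To finish the proof of Eq.~(\ref{markov}), start the jump process at a point $x$ with exit rate $\Gamma$. Use $n$ rounds of one reading each, with $\kappa=1/2$, and raise the alarm when an outcome differs from $x$. Put $\beta=\ln(1/\eps)$ and $s_+=T/\beta$. For small $\eps$, define $\Lambda>0$ by
\begin{align}
\frac{e^\Lambda-1}{\Lambda}=\frac{n\Gamma T}{2\beta^2\eps}\;.
\end{align}
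The left side is at most $e^\Lambda$, so $\Lambda\ge[1-o(1)]\ln(n/\eps)$, uniformly in $n$.

Draw the active waits independently with density $c/s^2$ on $[s_+e^{-\Lambda},s_+]$, where $c=s_+/(e^\Lambda-1)$. A wait that would carry the test past $T$ is replaced by zero. The sum $S$ of the waits as drawn satisfies
\begin{align}
m:=\Ex S=\frac{nc\Lambda}{2}=\frac{\beta\eps}{\Gamma}\;,\qquad
\Ex S^2\le m(m+s_+)\;.
\end{align}
Equation~(\ref{moment}) gives $C\le nc\pi E/2=\pi Em/\Lambda$.

In the classical model the first alarm cannot occur in an idle round, so the device has $p_{\rm idle}\le\eps$. If $S\le T$, the last reading is at time $S$. By the $N=1$ term of Eq.~(\ref{unif}), its classical outcome differs from $x$ with probability at least $\Gamma Se^{-\Gamma S}$. For every $S\ge0$, the classical alarm probability is therefore at least $\Gamma S-\Gamma(\Gamma+1/T)S^2$. Since $m$ and $s_+$ tend to zero,
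\begin{align}
p_{\rm act}\ge[1-o(1)]\beta\eps-\eps\;.
\end{align}
As $\beta\to\infty$, Eq.~(\ref{alarm}) yields $C\ge[1-o(1)]\Gamma m$. Hence $E\ge[1-o(1)]\Gamma\Lambda/\pi$, which proves Eq.~(\ref{markov}).

The speed limit~(\ref{speed}) needs more work, because the probability $p(A|\lambda,t)$ may drift without ever jumping. We first show that inverse-square waits expose any drift. Let $R$ be a large integer, and set
\begin{align}
L=\ln R\;,\qquad G=\lfloor R/L^2\rfloor\;,\qquad\eta=L^{-9}\;.
\end{align}
Consider a walk $0=S_0<S_1<\cdots$ with independent steps of law $f(g)=\gamma/g^2$, $g=1,\dots,G$, and put $f(g)=0$ for $g>G$. Normalization gives $6/\pi^2\le\gamma\le1$, and the mean step lies between $\gamma\ln G$ and $L$.

Let $Z$ be any function from the nonnegative integers to $[0,1]$ that is constant from $R$ onward and has $|Z(R)-Z(0)|\ge1/L$. Write $z_i=Z(S_i)$, and call a step \emph{visible} if it changes $z$ by more than $\eta$. We claim that the event $\mathcal N$ that no step is visible satisfies
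\begin{align}
\Pr(\mathcal N)=O(1/L)\;,
\label{walk}
\end{align}
uniformly in $Z$.

The proof bounds from both sides the sum
\begin{align}
\Xi=\sum_{i<j:\ |z_j-z_i|>\eta}f(S_j-S_i)\;,
\end{align}
a random analogue of the nonlocal functional of Bourgain and Nguyen~\cite{bn}. Fix integers $a<b$ with $|Z(b)-Z(a)|>\eta$. Let $h_-(a)$ be the probability that the walk reaches $a$ without a visible step. Let $h_+(b)$ be the probability that a walk started at $b$ never takes one. The probability that $\mathcal N$ occurs and the walk visits both $a$ and $b$ is at most $h_-(a)h_+(b)$. On the other hand, $h_-(a)f(b-a)h_+(b)$ is the probability that the walk steps from $a$ to $b$ and that this is its only visible step. These last events are disjoint for different pairs $(a,b)$. Summing gives
\begin{align}
\Ex[\Xi\,1_{\mathcal N}]\le1\;.
\label{Xiup}
\end{align}

For the opposite bound, assume by symmetry that $Z(R)>Z(0)$. Put $J=\lfloor\log_2(G/L^3)\rfloor$, so that for large $R$
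\begin{align}
J+1\le2L\;,\qquad \frac{R}{4L^5}\le2^J\le\frac{G}{L^3}\;.
\end{align}
Introduce $I=\lfloor L^7/6\rfloor-1$ levels $v_l=Z(0)+6lL\eta$, $l=1,\dots,I$, and the bands
\begin{align}
\mathcal B_l^r=\{z:|z-v_l|\le(r+1)\eta\}\;,\quad0\le r\le J\;.
\end{align}
Bands belonging to different levels are disjoint, and none contains $Z(R)$. Let $i_l$ be the first index with $z_i\ge v_l$.

Call level $l$ \emph{regular} if $S_{i_l+2^r}-S_{i_l}\le2^rL^3$ for all $0\le r\le J$. Because $i_l$ is a stopping time, Markov's inequality shows that a level is irregular with probability at most $(J+1)/L^2\le2/L$. Outside an event of probability at most $4/L$, at least half the levels are therefore regular.

Say that level $l$ is \emph{occupied at scale} $r$ if at least three quarters of the indices $i_l\le i<i_l+2^r$ have $z_i\in\mathcal B_l^r$. On $\mathcal N$, every level is occupied at scale $0$. At most $R$ indices have $z_i\ne Z(R)$. By disjointness of the bands, at most $4R/(3\cdot2^J)\le6L^5$ levels are occupied at scale $J$.

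Every other level is occupied at some scale $r<J$ but not at scale $r+1$. Among the $2^{r+1}$ indices starting at $i_l$, at least $\frac34 2^r$ then have $z_i$ inside $\mathcal B_l^r$, and at least $\frac12 2^r$ have $z_i$ outside $\mathcal B_l^{r+1}$. Each pair with one index of each kind appears in $\Xi$. If the level is regular, the two positions differ by at most $2^{r+1}L^3\le G$, and these pairs contribute at least
\begin{align}
\frac38\,4^r\,\frac{\gamma}{4^{r+1}L^6}\ge\frac1{20L^6}\;.
\end{align}
A pair is counted for at most two levels, since one of its values must lie in a band of the level. Thus, on $\mathcal N$, if at least half the levels are regular,
\begin{align}
\Xi\ge\frac{I/2-6L^5}{40L^6}\ge\frac{L}{500}
\end{align}
for large $R$. With Eq.~(\ref{Xiup}), this gives $\Pr(\mathcal N)\le504/L$ and proves Eq.~(\ref{walk}).

We can now specify the test for Eq.~(\ref{speed}). We may assume that $n$ is large, by setting $r_n=1$ otherwise. Take
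\begin{align}
R=\biggl\lfloor\frac{n}{17(\ln n)^{21}}\biggr\rfloor\;,\qquad\kappa=\frac1L\;,
\end{align}
and let each round consist of $\lceil16L/\eta^2\rceil$ readings. A preliminary round is made at time zero. The $i$th active round advances the time to $\min(S_i,R)\,T/R$. The test ends after the first round at time $T$, or after $\lceil RL^2\rceil$ further rounds if that comes sooner. It uses at most $17RL^{21}\le n$ readings. Reaching $T$ takes at most $RL$ rounds on average, so the test is cut short with probability at most $1/L$. The alarm is raised when the fraction of outcomes in $A$ differs by more than $\eta/2$ from that of the previous round.

Consider this test in the classical model, with $\lambda$ fixed. By Hoeffding's inequality, the fraction in a given round deviates from $p(A|\lambda,t)$ by more than $\eta/4$ with probability at most $2/R^2$. Except with probability $O(L^2/R)$, no round deviates by this much. In that case no idle round raises the alarm, while every visible step of
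\begin{align}
Z(k)=p\bigl(A\,|\,\lambda,\min(k,R)\,T/R\bigr)
\end{align}
does. The histories with $|Z(R)-Z(0)|\ge1/L$ have measure at least $\Delta-1/L$. Applying Eq.~(\ref{walk}) to each of them, and passing from the classical model to the device, we get
\begin{align}
p_{\rm act}\ge\Delta-\eps-O(1/L)\;.
\end{align}
Since $p_{\rm idle}\le1$, Eq.~(\ref{alarm}) implies
\begin{align}
C\ge\Delta-\eps-O(L^{-1/2})\;.
\label{Clow}
\end{align}

It remains to bound $C$ from above. Given the past, a full step of the walk contributes on average at most $\gamma\pi ET/R$, by Eq.~(\ref{moment}). By Wald's identity, the mean number of steps is at most $(R+G)/(\gamma\ln G)$. The last wait may be shortened, but $w_i(s)\le2Es$ shows that it contributes at most $2ET/L^2$. Hence
\begin{align}
C\le\frac{\pi ET(1+G/R)}{\ln G}+\frac{2ET}{L^2}=[1+o(1)]\frac{\pi ET}{\ln n}\;.
\end{align}
Together with Eq.~(\ref{Clow}), this proves Eq.~(\ref{speed}), with error terms that depend only on $n$.

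The constant $1/\pi$ cannot be increased. A two-state decay of rate $\Gamma$ has $\Delta=1-e^{-\Gamma T}$ and is realized with the energy~(\ref{energy}). The ratio of the two sides of Eq.~(\ref{speed}) tends to one if we take $n\to\infty$, then $\eps\to0$, and then $\Gamma T\to0$. The bound also gives a counterpart of Peres's theorem, with bounded mean energy in place of a discrete spectrum. If a device of bounded energy reproduces a classical model exactly for every $n$, then $\Delta=0$ for every $A$ and every subinterval $[0,t]$, so the model is static.

For deterministic motion, suppose that the classical model reports a quantity $x(t)$ with root-mean-square error at most $\rho$, and that $|x(t_*)-x(0)|\ge\sqrt{12}\,\rho$ for some $t_*\le T$. Let $D$ be the total-variation distance between the outcome distributions at times $0$ and $t_*$. Integrate the inequality
\begin{align}
|y-x(0)|^2+|y-x(t_*)|^2\ge6\rho^2
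\end{align}
over the overlap of the two distributions, which has mass $1-D$. This gives $6\rho^2(1-D)\le2\rho^2$. Hence some set $A$ has $\Delta\ge D\ge2/3$ on the interval $[0,t_*]$, and
\begin{align}
Et_*\ge\frac1\pi\Bigl(\frac23-\eps-r_n\Bigr)\ln n\;.
\end{align}
Every motion resolved in this sense therefore has a logarithmic cost.

In particular, let $E_\delta$ be the infimum of the energies of $(n,\eps)$-QMFSs with timing error $\delta\le T/\sqrt{12}$. Taking $x(t)=t$ and $\rho=\delta$ gives a lower bound. Letting $n\to\infty$ and then $\sigma\to0$ in Eq.~(\ref{flowenergy}) gives an upper bound. With $\hbar$ restored, and with $T$, $\delta$, and $\eps$ fixed,
\begin{align}
\frac{1-3\eps/2}{3\sqrt3}-o(1)\le\frac{\pi E_\delta\,\delta}{\hbar\ln n}\le1+o(1)\;.
\end{align}
We have not determined the exact constant in this case.

These results concern mean energy, and they are consistent with the analysis of the particular readout in Ref.~\cite{bwr}. Our stopwatch saves energy by giving very small occupations to modes with frequencies up to order $n\Gamma/\eps$, and it assumes ideal, instantaneous counting and resetting. We make no claim of a saving in bandwidth, in dimension, or in the cost of the readout apparatus. For the mean energy stored in the system, the question raised in Ref.~\cite{bwr} has a definite answer. At fixed accuracy and duration, the number of readings that a system can withstand without back action grows exponentially with its energy, and no faster.

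\end{document}
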